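# One maximal nest: a short proof of Kuhlmann's Ultrametric Main Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-V. Kuhlmann proved that an immediate map from a spherically complete ultrametric space is surjective, that its target is spherically complete, and that every ball of the target lifts to a ball through any prescribed point of its preimage. We prove all three assertions, together with his Attractor Theorem, by one short argument. It takes a maximal nest among the maximal balls contained in preimages of balls. We also show that this single use of the axiom of choice cannot be avoided.

## 1. The theorems and their known proofs

We use the definitions of [K]. An *ultrametric* on a nonempty set $Y$ is a symmetric map $u$ from $Y\times Y$ onto a totally ordered set with last element $\infty$, such that
$$u(x,y)=\infty\iff x=y,\qquad u(x,z)\ge\min\{u(x,y),u(y,z)\}.$$
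The *closed balls* are the sets $B_\alpha(x)=\{y: u(x,y)\ge\alpha\}$. We write
$$B(x,y)=B_{u(x,y)}(x)=B_{u(x,y)}(y).$$
A *ball* is the union of a nonempty family of closed balls with a common point. In particular, singletons and $Y$ itself are balls. A *nest* is a nonempty set of balls totally ordered by inclusion. The space is *spherically complete* if every nest has nonempty intersection.

Let $f:(Y,u)\to(Y',u')$ be a map of ultrametric spaces. A point $z'\in Y'$ is an *attractor* for $f$ if, for every $y\in Y$ with $fy\ne z'$, there is $z\in Y$ such that

- **(AT1)** $u'(fz,z')>u'(fy,z')$, that is, $fy\notin B(fz,z')$;
- **(AT2)** $f(B(y,z))\subseteq B(fy,z')$.

The map $f$ is *immediate* if every point of $Y'$ is an attractor.

**Theorem A** (Attractor Theorem, [K, Theorem 1]). *If $Y$ is spherically complete and $z'$ is an attractor for $f$, then $z'\in f(Y)$.*

**Theorem B** (Ultrametric Main Theorem, [K, Theorem 2]). *If $Y$ is spherically complete and $f$ is immediate, then:*

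1. *$f$ is surjective;*
2. *$Y'$ is spherically complete;*
3. *for every $y\in Y$ and every ball $B'\subseteq Y'$ containing $fy$, there is a ball $B\subseteq Y$ containing $y$ with $f(B)=B'$.*

In [K] these theorems yield Hensel's Lemma, its multidimensional and differential versions, and several implicit function theorems.

### Previous proofs

The original proof [K, §2.1] has two stages. The first applies Zorn's Lemma to nests of balls $B(y_i,z_i)$ subject to three conditions, one of which compares radii in $Y$ with radii in $Y'$. It treats nests with and without a smallest ball separately, and gives Theorem A and the lifting of balls. The second stage applies Zorn's Lemma again, to partial lifts of a nest in $Y'$, and gives spherical completeness.

K. Kuhlmann and F.-V. Kuhlmann [KK, §§2, 3, 6] derive Theorem A from a fixed point theorem for ball spaces. They choose a self-map of $Y$ that improves each approximation and verify that it is "self-contractive". With an additional comparability hypothesis, their argument also covers partially ordered value sets. It does not address part 2 of Theorem B.

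Prieß-Crampe and Ribenboim also prove attractor theorems for partially ordered value sets [PR1, PR2]. The paper [PR2] further contains surjectivity criteria and a transfer theorem for principal completeness. We stay in the totally ordered setting of [K], and our detailed comparison is with the proofs in [K] and [KK].

### What is new

We obtain Theorems A and B as special cases of one statement, Theorem C, which has a short direct proof. The proof uses one maximal nest in a fixed family of balls. It needs no compatibility conditions on the nest, no distinction between nests with and without a smallest ball, no auxiliary self-map and no fixed point theorem. Spherical completeness of $Y'$ needs no second argument.

Two ingredients are old. Taking a point in the intersection of a maximal nest is the standard method of ultrametric fixed point theory, a subject begun in [P]; see [K] and [KK]. Also, if preimages of balls are balls, then spherical completeness passes to $Y'$ by pulling nests back ([KK, Proposition 5]; see also [BKK]).

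Under an immediate map, however, preimages of balls need not be balls. The new step is to use all the *maximal balls inside these preimages*. Their maximality replaces the conditions that the earlier proofs have to impose and maintain.

## 2. Balls and components

We need three standard facts.

- **(B1)** A ball containing $x$ and $y$ contains $B(x,y)$.
- **(B2)** Two balls that meet are comparable under inclusion.
- **(B3)** The union of a nonempty family of balls with a common point is a ball.

Here is the verification. By the triangle law, every point of a closed ball is a centre of it. So a ball is the union of a chain of closed balls. Given a point $x$ of the ball, discard the members of the chain that miss $x$ and recentre the others at $x$. This writes the ball as a union of closed balls centred at $x$, which gives (B1) and (B3). For (B2), let $x\in B\cap C$ and $y\in B\setminus C$. Each $w\in C$ has $u(x,w)>u(x,y)$, since otherwise $y\in B(x,w)\subseteq C$. Hence $C\subseteq B(x,y)\subseteq B$.

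For $x\in S\subseteq Y$, define the *component of $x$ in $S$* to be the union of all balls that contain $x$ and lie in $S$. There is at least one such ball, namely $\{x\}$. By (B3), a component is a ball, and

$$\text{a component of } S \text{ contains every ball that meets it and lies in } S. \tag{$*$}$$

## 3. The proof

**Theorem C.** *Let $Y$ be spherically complete and let $f:Y\to Y'$ be any map. Let $\mathcal N$ be a nest in $Y'$, each member of which contains an attractor for $f$. If $B'\in\mathcal N$ and $B$ is a component of $f^{-1}(B')$, then $f(B)$ meets $\bigcap\mathcal N$.*

*Proof.* Add to $\mathcal N$ every ball that contains one of its members. By (B2) it remains a nest. Its intersection is unchanged, and each member still contains an attractor.

Let $\mathcal C$ be the set of all components of the sets $f^{-1}(D)$, $D\in\mathcal N$. By Hausdorff's maximal principle, there is a maximal nest $\mathcal M\subseteq\mathcal C$ with $B\in\mathcal M$. By spherical completeness, there is $y\in\bigcap\mathcal M\subseteq B$. We claim that $fy\in\bigcap\mathcal N$.

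Suppose that $fy\notin N$ for some $N\in\mathcal N$. Take an attractor $z'\in N$ and a point $z$ satisfying (AT1) and (AT2).

*Every $C\in\mathcal M$ contains $z$.* Indeed, $C$ is a component of $f^{-1}(D)$ for some $D\in\mathcal N$. Since $fy\in D\setminus N$ and $\mathcal N$ is a nest, we have $z'\in N\subseteq D$. By (AT2) and (B1),
$$f(B(y,z))\subseteq B(fy,z')\subseteq D.$$
As $y\in C$, property $(*)$ gives $B(y,z)\subseteq C$.

Now $E=N\cup B(fz,z')$ is a ball by (B3), and it contains $N$, so $E\in\mathcal N$. The component of $z$ in $f^{-1}(E)$ shares the point $z$ with every member of $\mathcal M$. By (B2) and maximality it belongs to $\mathcal M$, so it contains $y$. Thus $fy\in E$. But $fy\notin N$ by assumption, and $fy\notin B(fz,z')$ by (AT1). This is a contradiction. ∎

**Proof of Theorem A.** Apply Theorem C to the nest $\{Y',\{z'\}\}$, with $B'=Y'$ and $B=Y$. ∎

**Proof of Theorem B.** Since $f$ is immediate, Theorem C applies to every nest in $Y'$.

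1. This follows from Theorem A.
2. Given a nest $\mathcal N$ in $Y'$, apply Theorem C to $\mathcal N\cup\{Y'\}$, with $B'=Y'$ and $B=Y$. It gives $\bigcap\mathcal N\neq\emptyset$.
3. Let $B$ be the component of $y$ in $f^{-1}(B')$. For each $z'\in B'$, Theorem C applied to $\{B',\{z'\}\}$ gives $z'\in f(B)$. Hence $f(B)=B'$. ∎

This completes the proof of both theorems.

## 4. Complements

Nothing in this section is used above.

**The refined attractor statement.** Under the hypotheses of Theorem A, [K, Lemma 6] states that for every $y\in Y$ there is $z_0$ with $fz_0=z'$ and $f(B(y,z_0))\subseteq B(fy,z')$. This too follows from Theorem C. Put $B'=B(fy,z')$, let $B$ be the component of $y$ in $f^{-1}(B')$, and use the nest $\{B',\{z'\}\}$. We obtain $z_0\in B$ with $fz_0=z'$, and $B(y,z_0)\subseteq B$ by (B1).

**Closed balls.** Components need not be closed balls, and some authors define spherical completeness using closed balls only. As noted in [K], the two definitions agree. Indeed, a nest with a smallest member has nonempty intersection. If a nest $\mathcal N$ has no smallest member, the closed balls that contain a member of $\mathcal N$ form a nest with the same intersection. To see this, given $B\in\mathcal N$, take $B_1\subsetneq B$ in $\mathcal N$, $x\in B_1$ and $y\in B\setminus B_1$. Then $B_1\subseteq B(x,y)\subseteq B$.

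**The use of choice.** Our proof uses the axiom of choice exactly once, to obtain $\mathcal M$. No proof can do without it.

**Proposition D.** *Over ZF, each of Theorems A and B is equivalent to the axiom of choice.*

*Proof.* One direction was proved in §3. For the other, suppose that a set $X$ cannot be well-ordered. We construct an immediate map from a spherically complete space that is not surjective. This contradicts both theorems.

By Hartogs' theorem, which holds in ZF, there is a least ordinal $\kappa$ that does not inject into $X$. Let $Y$ be the set of injections from ordinals into $X$, and let $Y'=\{\alpha:\alpha\le\kappa\}$. Let $fs$ be the domain of $s$. Then $f$ maps $Y$ into $Y'$ and omits $\kappa$.

For $s\ne t$ in $Y$, let $u(s,t)$ be the length of their longest common initial segment. For $\alpha\ne\beta$ in $Y'$, let $u'(\alpha,\beta)=\min\{\alpha,\beta\}$. With the value $\infty$ on the diagonal, both are ultrametrics.

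*$Y$ is spherically complete.* Write $[r]$ for the set of all extensions of $r$ in $Y$, including $r$. The closed ball $B_\alpha(s)$ equals $[s|_\alpha]$ if $\alpha\le fs$, and $\{s\}$ otherwise. Every ball is closed, because the radii are well-ordered. A nest that contains a singleton has nonempty intersection. Any other nest consists of sets $[r]$, where $r$ ranges over a chain of injections ordered by extension. The union of this chain is an element of $Y$ lying in every member of the nest.

*$f$ is immediate.* Let $s\in Y$, put $\alpha=fs$, and let $\beta\in Y'\setminus\{\alpha\}$. If $\beta<\alpha$, put $t=s|_\beta$. If $\beta>\alpha$, let $t\in Y$ extend $s$ by one term. This is possible because $X$ cannot be well-ordered, so $s$ is not onto $X$. Put $\gamma=\min\{\alpha,\beta\}$. In both cases
$$u'(ft,\beta)>\gamma=u'(fs,\beta)$$
and
$$f(B(s,t))=f([s|_\gamma])\subseteq\{\delta\in Y':\delta\ge\gamma\}=B(fs,\beta).$$
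These are (AT1) and (AT2). ∎

## References

[BKK] R. Bartsch, K. Kuhlmann and F.-V. Kuhlmann, *Construction of ball spaces and the notion of continuity*, arXiv:1810.09275.

[K] F.-V. Kuhlmann, *Maps on ultrametric spaces, Hensel's Lemma, and differential equations over valued fields*, Comm. Algebra 39 (2011), 1730–1776; arXiv:1003.5677. Numbering refers to the arXiv version.

[KK] K. Kuhlmann and F.-V. Kuhlmann, *A common generalization of metric, ultrametric and topological fixed point theorems (alternative version)*, arXiv:1304.0196; cf. Forum Math. 27 (2015), 303–327. Numbering refers to the arXiv version.

[P] S. Prieß-Crampe, *Der Banachsche Fixpunktsatz für ultrametrische Räume*, Results Math. 18 (1990), 178–186.

[PR1] S. Prieß-Crampe and P. Ribenboim, *Fixed point and attractor theorems for ultrametric spaces*, Forum Math. 12 (2000), 53–64.

[PR2] S. Prieß-Crampe and P. Ribenboim, *Ultrametric dynamics*, Illinois J. Math. 55 (2011), 287–303.
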